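\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\ud}{\,\mathrm{d}}

\title{A short proof of a tight bound on the revenue gap\\
of linear posted pricing for a divisible item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of a divisible item can charge every buyer the same price per unit, or design a separate non-linear pricing function for each of them. Caragiannis, Jiang, and Kerentzis proved that the first option loses a factor of at most $\bigO(\ln\kappa+\ln n)$ in expected revenue, for $n$ shortsighted buyers with random concave valuations and regular marginals. Here, $\kappa$ bounds the ratio between a buyer's initial marginal and her value for the whole item. We give an elementary proof that takes about a page. It yields the stronger bound $2\ln\kappa+8$, confirming their conjecture that the number of buyers plays no role. The proof uses a single threshold that lies above the median of every marginal. Revenue from prices below the threshold is charged to the supply and to the area under the demand curve, and revenue from higher prices is charged to the demand at the threshold. A more careful choice of the threshold shows that the revenue gap is $\ln\kappa+\ln\ln\kappa+\bigO(1)$.
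\end{abstract}

\section{Introduction}
How much revenue does a seller give up by keeping her mechanism simple? For an indivisible item and buyers (or {\em agents}) with independent regular valuations, the answer is well understood. The optimal auction of Myerson~\cite{M81} may treat every agent differently, but one take-it-or-leave-it price, common to all agents, earns a constant fraction of its revenue~\cite{AHNPY19}.

Resources such as bandwidth or processing time can be split, and an agent's value for them typically grows as a concave function of her share. The counterpart of a common price is then {\em linear posted pricing}: the seller announces a price per unit, and the agents buy what they want while the supply lasts. Caragiannis, Jiang, and Kerentzis~\cite{CJK} introduced a Bayesian model for comparing this mechanism to personalized non-linear pricing. The worst-case ratio between the two revenues is the {\em revenue gap}. Their bounds on it involve the number $n$ of agents and an upper bound $\kappa$ on the {\em initial marginal over total value} (IMOTV) ratio $v'(0)/v(1)$ of the valuation functions.

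The main theorem of~\cite{CJK} (Theorem~14 there) states that the revenue gap is $\bigO(\ln\kappa+\ln n)$ when the marginals of the valuations have regular distributions. The same paper gives a lower bound of $\Omega(\ln\kappa)$ and conjectures that it is tight.

\subsection{Our contribution and techniques}
We give a short proof of this theorem, under the same assumptions and against the same ex-ante benchmark. The bound we get is $2\ln\kappa+8$, so the conjecture follows as well.

The proof in~\cite{CJK} works on the structure of near-optimal solutions of a mathematical program. It raises all selling probabilities to at least $\frac{1}{2n}$, uses optimality to establish a monotonicity property, and deduces that no point of the item contributes more than $256n^2\kappa^4$ to the revenue from any agent. It then partitions the contributions into logarithmically many classes and bounds them using a geometric lemma.

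Our argument applies to any feasible solution as it stands. Scale the valuations so that no linear pricing earns more than $1$ in expectation. An agent with initial marginal at least $T=8\kappa^2$ would pay at least $2$ under the price per unit $4\kappa$. So, $T$ lies above the median of each of her marginals. Above the median of a regular distribution, raising a price can at most double its revenue. Hence, prices beyond $T$ contribute only a constant. The revenue from prices below $T$ is at most a constant plus the area under the demand curve between the prices $2$ and $T$, and this area is at most $\ln T$.

This is the whole proof. As an addition, we show that changing only the threshold determines the revenue gap within an additive $6$.

\subsection{Related work}
The closest work is~\cite{CJK}, and we know of no other proof of its main theorem. We owe it the model, the mathematical program, and three more specific ingredients, all of which we prove from scratch. Our Lemma~\ref{lem:demand} is their Lemma~15, with a shorter proof. The calculation in our Lemma~\ref{lem:median} is a variant of their Lemma~11, which they use for a separate $\bigO(\kappa^2)$ bound. (That bound needs regularity only for the initial marginals, and we do not improve it under this weaker assumption.) Our lower bound instance is a small modification of the one in their Theorem~7. What is new is the use of the IMOTV to bound the medians, combined with the pointwise inequality of Lemma~\ref{lem:pointwise}.

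The study of ``simple vs.~optimal'' mechanisms goes back to Hartline and Roughgarden~\cite{HR09}. For an indivisible item, Alaei et al.~\cite{AHNPY19} bound the gap between anonymous pricing and the ex-ante relaxation by $e$. For $k$ identical items and unit-demand agents, Jin et al.~\cite{JJLZ22} show that the gap is $\Theta(\ln k)$, by reducing to triangle-shaped revenue curves and splitting the agents into three groups. Jin and Li~\cite{JL26} show that it is constant in large markets. Bounding a concave revenue curve from below by a chord, as we do once, is standard in this literature and also underlies Lemma~21 of~\cite{CJK}.

Two further ideas that we use are well known. Comparing a single price to the area under the demand curve is the usual source of logarithmic guarantees for pricing; see Balcan et al.~\cite{BBM08}. Treating values below and above a threshold separately is in the spirit of the core--tail decomposition of Li and Yao~\cite{LY13}.

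\subsection{Roadmap}
Section~\ref{sec:prelim} recalls the model and the mathematical program. Section~\ref{sec:main} contains the complete proof of the main theorem. Section~\ref{sec:tight} gives the sharper estimate and a matching lower bound, and Section~\ref{sec:open} discusses extensions and open problems.

\section{Concepts and notation}\label{sec:prelim}
We follow the setting of~\cite{CJK}. A {\em valuation function} is a non-decreasing concave function $v:[0,1]\to\mathbb{R}_{\geq 0}$ with $v(0)=0$. Its {\em marginal} $v'(x)$ is its left derivative (the right one at $x=0$), and is non-increasing in $x$. For $\kappa\geq 1$, the set $\calV_\kappa$ consists of the valuation functions with $v'(0)\leq\kappa\cdot v(1)$. The agents $i\in[n]=\{1,\dots,n\}$ have independent random valuation functions $v_i\in\calV_\kappa$.

At a price per unit $p>0$, the {\em demand} $D(v,p)$ is the length of the interval $\{x\in[0,1]:v'(x)\geq p\}$. Linear posted pricing serves the demands in turn until the item runs out, so its revenue is $p\cdot\min\{1,\sum_{i}D(v_i,p)\}$.

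For the cdf $F$ of a non-negative random variable $X$, we write
\[
S(p)=\Pr[X\geq p]
\qquad\mbox{and}\qquad
F^{-1}(1-q)=\sup\{p\geq 0:S(p)\geq q\},\quad q\in(0,1].
\]
We call $F$ {\em regular} if its {\em revenue-quantile curve} $q\cdot F^{-1}(1-q)$ is concave on $(0,1]$. This is the form of Myerson's condition used in~\cite{CJK}. We denote by $F_{i,x}$ and $S_{i,x}$ these functions for the marginal $X=v_i'(x)$. By Fubini's theorem,
\begin{align}\label{eq:fubini}
\E[D(v_i,p)]=\int_0^1 S_{i,x}(p)\ud x.
\end{align}

\subsection{Shortsighted agents}
In the benchmark, each agent $i$ faces her own pricing function $p_i(x)=\int_0^x p_i'(t)\ud t$. She is {\em shortsighted}: she keeps buying only as long as $v_i'(x)\geq p_i'(x)$. The {\em revenue gap} is the supremum, over all instances, of the ratio between the best expected revenue of such pricing functions and the best expected revenue of linear posted pricing.

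Let the {\em selling probability} $q_i(x)$ be the probability that agent $i$ gets more than a fraction $x$. Then $q_i(x)\leq S_{i,x}(p_i'(x))$, which gives $p_i'(x)\leq F_{i,x}^{-1}(1-q_i(x))$ whenever $q_i(x)>0$. Her expected payment is therefore
\[
\int_0^1 q_i(x)\cdot p_i'(x)\ud x\leq\int_0^1 q_i(x)\cdot F_{i,x}^{-1}(1-q_i(x))\ud x,
\]
where the integrand is zero if $q_i(x)=0$. Her expected share of the item is $\int_0^1q_i(x)\ud x$.

\subsection{A mathematical program for the revenue gap}
Scale the valuations so that the best expected revenue of linear pricing is $1$, and require only that the {\em expected} shares add up to at most $1$. This {\em ex-ante relaxation} shows that the revenue gap is at most the value of the following program from~\cite{CJK}. Its variables are the functions $q_i$ and the distributions of the valuation functions.
\begin{align}
\mbox{maximize}\quad & \sum_{i\in[n]}\int_0^1 q_i(x)\cdot F_{i,x}^{-1}(1-q_i(x))\ud x\label{eq:mp}\\
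\mbox{subject to}\quad & \sum_{i\in[n]}\int_0^1 q_i(x)\ud x\leq 1\label{eq:supply}\\
& p\cdot\E\Big[\min\Big\{1,\sum_{i\in[n]}D(v_i,p)\Big\}\Big]\leq 1,\quad\forall p>1\label{eq:linear}\\
& q_i:[0,1]\to[0,1]\mbox{ is non-increasing},\quad\forall i\in[n]\nonumber\\
& v_i\in\calV_\kappa\mbox{ and }F_{i,x}\mbox{ is regular},\quad\forall i\in[n],\ x\in[0,1]\nonumber
\end{align}

\section{The multi-agent case: a single threshold}\label{sec:main}
We now prove the main theorem of~\cite{CJK}, without the term $\ln n$.

\begin{theorem}\label{thm:main}
For any number of agents with random concave valuations of IMOTV at most $\kappa$ and regular marginals, the value of the mathematical program~(\ref{eq:mp}), and hence the revenue gap of linear posted pricing, is at most $2\ln\kappa+8$.
\end{theorem}

\begin{proof}
Fix any feasible solution. We draw two consequences from constraint~(\ref{eq:linear}), and then bound the integrand of the objective pointwise. The first consequence concerns the total expected demand.

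\begin{lemma}\label{lem:demand}
For every $p>1$, we have $\sum_{i\in[n]}\int_0^1S_{i,x}(p)\ud x\leq\frac{1}{p-1}$.
\end{lemma}

\begin{proof}
Let $D_i=D(v_i,p)$. By~(\ref{eq:fubini}), the sum in the statement is $d=\sum_i\E[D_i]$. Since $D_i\in[0,1]$, we have $\min\{1,\sum_iD_i\}\geq 1-\prod_i(1-D_i)$. So, constraint~(\ref{eq:linear}) and independence give
\[
\frac1p\geq 1-\prod_{i\in[n]}(1-\E[D_i])\geq 1-e^{-d}\geq\frac{d}{1+d},
\]
which rearranges to the claim.
\end{proof}

The second consequence concerns the medians. This is the only place where the IMOTV is used.

\begin{lemma}\label{lem:median}
For every $i\in[n]$ and $x\in[0,1]$, we have $S_{i,x}(8\kappa^2)\leq 1/2$.
\end{lemma}

\begin{proof}
Let $y=\frac{1}{2\kappa}$. By concavity, $v_i'(0)/\kappa\leq v_i(1)\leq y\cdot v_i'(0)+v_i'(y)$, that is, $v_i'(y)\geq\frac{v_i'(0)}{2\kappa}$. Hence, whenever $v_i'(0)\geq 8\kappa^2$, agent $i$ demands at least $y$ at the price per unit $4\kappa$, and this price earns at least $4\kappa y=2$. By~(\ref{eq:linear}), this happens with probability at most $1/2$. The lemma follows since $v_i'(x)\leq v_i'(0)$.
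\end{proof}

Next comes the pointwise bound. This is the only place where regularity is used.

\begin{lemma}\label{lem:pointwise}
Let $F$ be regular and let $T\geq 2$ satisfy $S(T)\leq 1/2$. Then, for every $q\in(0,1]$,
\[
q\cdot F^{-1}(1-q)\leq 2q+\int_2^TS(p)\ud p+2T\cdot S(T).
\]
\end{lemma}

\begin{proof}
Let $P=F^{-1}(1-q)$, so that $S(p)\geq q$ for all $p<P$. If $P\leq T$, this gives $q\cdot(P-2)\leq\int_2^TS(p)\ud p$, and we are done.

If $P>T$, then $q\leq S(T)$. Every $z\in(S(T),1)$ satisfies $F^{-1}(1-z)\leq T$. Also, the revenue-quantile curve is concave and non-negative, so at $z$ it lies above the chord from $(q,qP)$ to $(1,0)$. Thus,
\begin{align}\label{eq:chord}
zT\geq z\cdot F^{-1}(1-z)\geq\frac{1-z}{1-q}\cdot qP\geq(1-z)\cdot qP.
\end{align}
Letting $z$ decrease to $S(T)\leq 1/2$, we get $qP\leq 2T\cdot S(T)$.
\end{proof}

Now, let $T\geq 3$ be any threshold with $S_{i,x}(T)\leq 1/2$ for all $i$ and $x$. Apply Lemma~\ref{lem:pointwise} with $F=F_{i,x}$ and $q=q_i(x)$, integrate over $x$, and sum over $i$. Constraint~(\ref{eq:supply}) bounds the first of the three terms, and Lemma~\ref{lem:demand} bounds the other two. We obtain
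\begin{align}\label{eq:final}
\sum_{i\in[n]}\int_0^1q_i(x)\cdot F_{i,x}^{-1}(1-q_i(x))\ud x
\leq 2+\int_2^T\frac{\ud p}{p-1}+\frac{2T}{T-1}\leq 5+\ln T.
\end{align}
By Lemma~\ref{lem:median}, we can take $T=8\kappa^2$, and $5+\ln(8\kappa^2)\leq 2\ln\kappa+8$. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{The revenue gap up to an additive constant}\label{sec:tight}
Inequality~(\ref{eq:final}) turns any better bound on the medians into a better bound on the revenue gap. Let $\rho\geq 1$ be the unique solution of $\rho=1+\ln(\kappa\rho)$ in $[1,\infty)$. Notice that $\rho\geq 1+\ln\kappa$, and that $\rho=\ln\kappa+\ln\ln\kappa+1+o(1)$ as $\kappa\to\infty$.

\begin{theorem}\label{thm:sharp}
Under the assumptions of Theorem~\ref{thm:main}, the value of the mathematical program~(\ref{eq:mp}), and hence the revenue gap, is at most $\rho+6$.
\end{theorem}

\begin{proof}
Let $T=4\kappa\rho$. It suffices to show that $\Pr[v_i'(0)\geq T]\leq 1/2$ for every agent $i$, since then~(\ref{eq:final}) gives the bound $5+\ln T=\rho+4+\ln 4$.

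Suppose that $v_i'(0)\geq T$. Then $\min\{v_i'(x),T\}\geq T\cdot v_i'(x)/v_i'(0)$ for all $x$, and so
\[
\int_0^TD(v_i,p)\ud p=\int_0^1\min\{v_i'(x),T\}\ud x\geq T\cdot\frac{v_i(1)}{v_i'(0)}\geq 4\rho.
\]
As demands are at most $1$, it follows that $\int_{2\rho}^TD(v_i,p)\ud p\geq 2\rho$. On the other hand, constraint~(\ref{eq:linear}) implies $\E[D(v_i,p)]\leq 1/p$ for $p>1$. Therefore,
\[
2\rho\cdot\Pr[v_i'(0)\geq T]\leq\int_{2\rho}^T\E[D(v_i,p)]\ud p\leq\ln(2\kappa)\leq\rho.\qedhere
\]
\end{proof}

\subsection{A lower bound}
The instance in~\cite[Theorem~7]{CJK} gives a gap of at least $\rho/2$. Making its random perturbation arbitrarily small recovers the factor of $2$.

\begin{theorem}\label{thm:lower}
For every $\kappa\geq 1$, the revenue gap for valuations of IMOTV at most $\kappa$ with regular marginals is at least $\rho$, even with a single agent.
\end{theorem}

\begin{proof}
Let $h$ be the valuation function with $h'(x)=\min\{\kappa\rho,1/x\}$. Then $h'(0)=\kappa\rho$ and $h(1)=1+\ln(\kappa\rho)=\rho$, so $h\in\calV_\kappa$. The agent has valuation $v=t\cdot h$, where $t$ is uniform in $[1,1+\varepsilon]$. Each of her marginals is uniformly distributed and, hence, regular. Facing the pricing function $h$, she buys the whole item and pays $\rho$. If she buys a fraction $x>0$ at a price per unit $p$, then $p\leq v'(x)\leq(1+\varepsilon)/x$, so she pays at most $1+\varepsilon$. Letting $\varepsilon\to 0$ completes the proof.
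\end{proof}

\section{Extensions and open problems}\label{sec:open}
Regularity enters our upper bounds only through the middle inequality of~(\ref{eq:chord}), which says that the revenue-quantile curve divided by $1-q$ is non-decreasing. This is the weaker condition of {\em quasi-regularity} studied by Feng and Jin~\cite{FJ24}, so Theorems~\ref{thm:main} and~\ref{thm:sharp} hold for quasi-regular marginals too.

As observed in~\cite{CJK}, the model captures the sale of $k$ identical items to agents with non-increasing marginal values, with $\kappa=k$. For this case, our bounds replace $\bigO(\ln k+\ln n)$ by $\ln k+\ln\ln k+\bigO(1)$. In particular, they imply the $\bigO(\ln k)$ bound of Jin et al.~\cite{JJLZ22} for unit-demand agents.

Two questions remain. The first is to locate the revenue gap exactly within the interval $[\rho,\rho+6]$; we have not tried to optimize the additive constant. The second, raised in~\cite{CJK} and not addressed here, is whether the gap stays logarithmic when the agents in the benchmark maximize their utility globally instead of being shortsighted.

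\end{document}
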